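\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ber}{\mathbb R}
\newcommand{\beq}{\mathbb Q}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\va}{\vec\alpha}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Erd\H os--Rado bound is exact for sums in abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How large must an abelian group be, if each of its finite colourings is to admit an
uncountable set whose $k$-wise sums all have the same colour? By the Erd\H os--Rado theorem it
is enough that the group have more than $\beth_{k-1}$ elements. We prove in ZFC that this is
also necessary, for every $k\geq2$ and every abelian group. The case $k=2$ is the theorem of
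Komj\'ath and of Soukup and Weiss which answered a question of Hindman, Leader and Strauss.
We also find the exact threshold for sets of size $\aleph_2,\aleph_3,\ldots$ and, under GCH,
for sets of any infinite successor cardinality.
\end{abstract}

\section{Introduction}

Two classical theorems settle how large a set must be to force uncountable homogeneous sets.
Erd\H os and Rado \cite{ER} showed that if a set has more than $\beth_{k-1}$ elements, then
every countable colouring of its $k$-element subsets has an uncountable homogeneous set.
Erd\H os, Hajnal and Rado \cite{EHR} showed, by `stepping up' Sierpi\'nski's colouring, that
$\beth_{k-1}$ elements are too few, even for finite colourings. (Here $\beth_0=\aleph_0$ and
$\beth_{s+1}=2^{\beth_s}$.)

For a subset $X$ of an abelian group, write $FS_k(X)$ for the set of sums of $k$ distinct
elements of $X$. The first theorem passes at once to sums: colour a $k$-set by the colour of
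its sum. The second does not, because a sum does not reveal its summands. So a smaller group
might already force an uncountable $X$ with $FS_k(X)$ monochromatic. Our aim is to show that
this never happens.

\begin{theorem}\label{intro} Let $k\geq2$ and let $G$ be an abelian group. The following are
equivalent.
\begin{itemize}
\item[(a)] $|G|>\beth_{k-1}$.
\item[(b)] For every countable colouring of $G$ there is an uncountable $X\subseteq G$ with
$FS_k(X)$ monochromatic.
\item[(c)] For every finite colouring of $G$ there is an uncountable $X\subseteq G$ with
$FS_k(X)$ monochromatic.
\end{itemize}\end{theorem}

For instance, every countable colouring of the group of all functions from $\ber$ to $\ber$
admits an uncountable $X$ with $FS_2(X)$ monochromatic, while a certain $8$-colouring of this
group admits no uncountable $X$ with $FS_3(X)$ monochromatic.

The problem goes back to Hindman, Leader and Strauss \cite{HLS}. They proved from CH that
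$\ber$ has a $2$-colouring with no uncountable $X$ having $FS_2(X)$ monochromatic, and asked
whether CH is needed. Komj\'ath \cite{K} and, independently, Soukup and Weiss \cite{SW} removed
it, and their argument gives the case $k=2$ of Theorem \ref{intro}. Fern\'andez-Bret\'on
\cite{F} and Fern\'andez-Bret\'on and Rinot \cite{FBR} found bad colourings of groups of any
size when the number of summands is unbounded, and \cite{FBR} also treats $FS_k(X)$ when
$|X|=|G|$. Positive results derived from the Erd\H os--Rado theorem appear in \cite{C}.

The closest earlier work on a fixed number of summands beyond two is that of Feldman and Rinot
\cite{FR}. They showed that if CH fails, then each abelian group of size $\aleph_2$ has an
$\omega$-colouring in which $FS_3(X)$ receives all colours whenever $X$ is uncountable. They also
extended the case $k=2$ to sets $X$ of size $\theta^+$ when $2^{<\theta}=\theta$. Their conclusion
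for triples is stronger than ours, but it concerns groups no larger than $\ber$. Theorem
\ref{intro} reaches $2^{|\ber|}$ for triples, and one further exponential for each further summand.

The difficulty is as follows. As in \cite{FBR,HLS,K}, one passes to supports, and must then colour
a union of $k$ disjoint finite sets together with an unknown finite `root'. The number of colours
may not depend on the sizes of these sets, and there is no summand to spare. We use the
first-difference maps of \cite{EHR} and, as in \cite{K,SW}, compare a lexicographic order with a
well-ordering at a splitting point. The idea of extracting a few significant points from a
support is also central to \cite{FR}. What is new is a stepping-up argument for unions. It shows
that one of boundedly many comparisons, specified in advance, must detect the order of two of the
summands.

We work in ZFC. Put $\exp_0(\mu)=\mu$ and $\exp_{s+1}(\mu)=2^{\exp_s(\mu)}$, and write
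$\nu^{+m}$ for the $m$th successor of $\nu$. An infinite cardinal $\nu$ is a {\it strong limit\/}
if $2^\rho<\nu$ for all $\rho<\nu$; in particular $\aleph_0$ is one. We shall prove Theorem
\ref{intro} with $\aleph_0$ replaced by any cardinal $\mu=\nu^{+m}$, where $\nu$ is a strong limit
and $m<\omega$. Section 2 defines the colouring. Section 3 puts a large family of finite sets into
a standard form. Section 4 shows that the colouring works and deduces the results on groups.

We first record the easy direction.

\begin{theorem}\label{positive} Let $\mu$ be an infinite cardinal, let $k\geq2$, and let $G$ be
an abelian group with $|G|>\exp_{k-1}(\mu)$. For every colouring $c$ of $G$ with at most $\mu$
colours there is $X\subseteq G$ of size $\mu^+$ with $FS_k(X)$ monochromatic.\end{theorem}

\begin{proof} The Erd\H os--Rado theorem \cite{ER} states that any colouring, with $\mu$ colours,
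of the $k$-subsets of a set of size $\exp_{k-1}(\mu)^+$ has a homogeneous set of size $\mu^+$.
Apply it to $F\mapsto c(\sum F)$.\end{proof}

\section{A colouring of finite sets}

Until Theorem \ref{unions} has been proved, fix a strong limit cardinal $\nu$ and integers
$m\geq0$ and $n\geq1$. Let $\mu=\nu^{+m}$ and $\lambda=\mu^+$.

Let $K_0=\mu$, and let $K_{s+1}$ be the set of functions from $K_s$ to $\{0,1\}$. Thus
$|K_s|=\exp_s(\mu)$. We call $s$ the {\it stage}. Fix a well-ordering $\prec$ of each $K_s$.
For distinct $a,b\in K_{s+1}$, let $\Delta(a,b)$ be the $\prec$-least $d\in K_s$ with
$a(d)\neq b(d)$, and write $a\lhd b$ if $a(d)=0$ for this $d$. So $\lhd$ is the lexicographic
order. We put $\Delta(a,a)=\infty$, which counts as greater than every $d$. We shall often use the
fact that
\begin{equation}\label{ultra}
\hbox{if }\Delta(a,b)\prec\Delta(b,c)\hbox{, then }\Delta(a,c)=\Delta(a,b).
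\end{equation}
For $F\subseteq K_{s+1}$, let $\partial F=\{\Delta(a,b):a,b\in F,\ a\neq b\}$. Note that
$\partial$ preserves inclusion.

The first lemma uses the familiar device of re-enumerating an initial segment of a successor
cardinal, which also underlies \cite[Section 2]{HLS}. For Theorem \ref{intro} only the case
$m=0$ is needed.

\begin{lemma}\label{leaders} One can assign elements $\ell_0(E),\ldots,\ell_m(E)$ of $E$ to each
finite nonempty $E\subseteq\mu$ so that the following holds. For every finite $O\subseteq\mu$ there
is $Z\subseteq\mu$ with $|Z|<\nu$ such that $E\subseteq Z$ whenever
$\ell_0(E),\ldots,\ell_m(E)\in O$.\end{lemma}

\begin{proof} We use induction on $m$. If $m=0$, let $\ell_0(E)=\max E$ and
$Z=\bigcup_{\gamma\in O}(\gamma+1)$.

Now let $m>0$, and let $\ell'_0,\ldots,\ell'_{m-1}$ work for $\mu'=\nu^{+(m-1)}$. For each
$\gamma<\mu$ fix an injection $f_\gamma:\gamma+1\to\mu'$. If $\max E=\gamma$, put
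$\ell_0(E)=\gamma$ and $\ell_{t+1}(E)=f_\gamma^{-1}\big(\ell'_t(f_\gamma[E])\big)$. Given $O$ and
$\gamma\in O$, let $Z_\gamma$ be the set which the inductive hypothesis provides for
$f_\gamma[O\cap(\gamma+1)]$. Then $Z=\bigcup_{\gamma\in O}f_\gamma^{-1}[Z_\gamma]$ is as
required.\end{proof}

\begin{definition}\label{colouring} Let $F$ be a finite subset of $K_n$. Put $F_n=F$ and
$F_{s-1}=\partial F_s$ for $1\leq s\leq n$. If $F_0=\emptyset$, let $\psi(F)=\emptyset$.
Otherwise proceed as follows.
\begin{itemize}
\item[(a)] For $d\in F_{s-1}$, consider the pairs $a\lhd b$ in $F_s$ with $\Delta(a,b)=d$. Choose
the pair with $a$ as $\lhd$-small as possible and, subject to this, with $b$ as $\lhd$-small as
possible. Put $\pi_0(d)=a$ and $\pi_1(d)=b$.
\item[(b)] For $t\leq m$ and a binary word $\sigma$ of length $s\leq n$, define
$z_F(t,\sigma)\in F_s$ by $z_F(t,\emptyset)=\ell_t(F_0)$ and
$z_F(t,\sigma\epsilon)=\pi_\epsilon\big(z_F(t,\sigma)\big)$ for $\epsilon\in\{0,1\}$.
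\item[(c)] Let $\psi(F)$ be the set of pairs $(t,\sigma)$, with $\sigma$ of length less than $n$,
such that $z_F(t,\sigma0)\prec z_F(t,\sigma1)$.
\end{itemize}\end{definition}

The colouring $\psi$ takes at most $2^{(m+1)(2^n-1)}$ values. What matters is that this bound does
not depend on $|F|$.

\section{Thinning large families}

Call a subset of $\lambda$ {\it large\/} if it has size $\lambda$. Since $\lambda$ is regular, a
function which takes fewer than $\lambda$ values on a large set is constant on a large subset of
it. Throughout this section, $R$ is a finite subset of $K_n$ and
$\langle V_\alpha\rangle_{\alpha<\lambda}$ is a sequence of pairwise disjoint finite nonempty
subsets of $K_n\setminus R$. To {\it thin\/} this sequence is to pass to a large set of indices and
renumber them in increasing order.

We identify a constant function with its value, and call a function $p:\lambda\to K_s$
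{\it moving\/} if it is strictly $\prec$-increasing. For $s\geq1$, a moving $p$ is a {\it bush\/}
if for every $w\in K_s$ the function $\alpha\mapsto\Delta(p(\alpha),w)$ takes fewer than $\lambda$
values. A bush remains a bush after thinning.

\begin{lemma}\label{positions} After thinning, there are finite sets $P_0,\ldots,P_n$, where $P_s$
consists of constant and moving functions from $\lambda$ to $K_s$, with the following properties.
\begin{itemize}
\item[(P1)] $R\subseteq P_n$, and $V_\alpha=\{p(\alpha):p\in P_n\hbox{ is moving}\}$.
\item[(P2)] Let $p,p'\in P_s$. If $p$ is moving, then $p(\alpha)=p'(\beta)$ only when $p=p'$ and
$\alpha=\beta$. The truth of $p(\alpha)\prec p'(\beta)$ depends only on $p$, $p'$ and which of
$\alpha<\beta$, $\alpha=\beta$, $\alpha>\beta$ holds. If $s\geq1$, the truth of
$p(\alpha)\lhd p'(\alpha)$ does not depend on $\alpha$.
\item[(P3)] If $s\geq1$ and $p,p'\in P_s$ are distinct, then the function
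$\Delta(p,p'):\alpha\mapsto\Delta(p(\alpha),p'(\alpha))$ belongs to $P_{s-1}$. Every moving member
of $P_{s-1}$ has this form.
\item[(P4)] If $s\geq1$, then each moving $p\in P_s$ is either a bush or a {\em comb}. The latter
means that there is a constant $b_p\in P_s$ for which $\delta_p=\Delta(p,b_p)$ is moving.
\end{itemize}\end{lemma}

\begin{proof} We define $P_n,P_{n-1},\ldots,P_0$ in turn; later thinning does not spoil earlier
stages. Thin so that $|V_\alpha|$ is constant. At stage $n$, start with the members of $R$ and
functions which list the sets $V_\alpha$. At a stage $s<n$, start with the functions
$\Delta(p,p')$ for distinct $p,p'\in P_{s+1}$.

Thin so that each of these functions is constant or moving, and any two agree everywhere or
nowhere. If $s\geq1$, take the moving functions $p$ one at a time. If $p$ is not a bush, choose
$b_p\in K_s$ and thin so that $\Delta(p,b_p)$ is moving, and add $b_p$ to the list. The resulting
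set of functions is $P_s$.

To obtain (P2), regard the members of $K_s$ as ordinals, and let $p^*$ be the supremum of a moving
$p$. Discard an initial segment of $\lambda$ so that each constant in $P_s$, and each supremum,
which is less than $p^*$ is less than every value of $p$. Next, by a recursion of length
$\lambda$, thin so that $p(\alpha)\prec p'(\beta)$ whenever $p^*=p'^*$ and $\alpha<\beta$. Finally,
use the pigeonhole principle to fix the finitely many comparisons between $p(\alpha)$ and
$p'(\alpha)$.\end{proof}

Fix such sets $P_s$. Since $|K_0|<\lambda$, no member of $P_0$ is moving.

\begin{lemma}\label{split} Let $p\in P_s$ be a bush and let $C$ be large. There are
$d\in K_{s-1}$ and large sets $C',C''\subseteq C$ such that $\Delta(p(\alpha),p(\beta))=d$ for all
$\alpha\in C'$ and $\beta\in C''$.\end{lemma}

\begin{proof} Define $w\in K_s$ by recursion along $\prec$. Given $w$ below $d$, let
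$A(d,\epsilon)$ be the set of $\alpha\in C$ such that $p(\alpha)$ agrees with $w$ below $d$ and
takes the value $\epsilon$ at $d$. Put $w(d)=1$ if and only if $A(d,1)$ is large.

As $p$ is an injective bush, there is $d\in K_{s-1}$ such that $\Delta(p(\alpha),w)=d$ for a large
set of $\alpha\in C$. Thus $A(d,1-w(d))$ is large. This forces $w(d)=1$, and so both $A(d,0)$ and
$A(d,1)$ are large.\end{proof}

The next lemma says that $s+1$ values of a bush at stage $s$ are enough to escape from any small
set at stage $0$.

\begin{lemma}\label{escape} Let $p\in P_s$ be a bush, let $C$ be large, and let $Z\subseteq K_0$
with $|Z|<\nu$. There are large sets $C_0,\ldots,C_s\subseteq C$ such that
$$\partial^s\{p(\alpha_0),\ldots,p(\alpha_s)\}\not\subseteq Z\quad
\hbox{for all }(\alpha_0,\ldots,\alpha_s)\in C_0\times\cdots\times C_s.$$\end{lemma}

\begin{proof} Let $\rho_0=|Z|$, and let $\rho_{j+1}$ be the number of binary sequences whose length
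is an ordinal of cardinality at most $\rho_j$. Each $\rho_j$ is less than $\nu$, since $\nu$ is a
strong limit.

Suppose that $y\in K_j$ has been assigned a set $L(y)\subseteq K_{j-1}$. The {\it code\/} of $y$
is the sequence of values $y(d)$, for $d\in L(y)$, in the order $\prec$. Observe that $y$ and $y'$
have different codes if $L(y)$ and $L(y')$ both contain $\Delta(y,y')$ and have the same elements
below it.

We claim that if $Y\subseteq K_j$ and $|Y|>\rho_j$, then some $E\subseteq Y$ with $|E|\leq j+1$
has $\partial^jE\not\subseteq Z$. This is clear for $j=0$. For $j>0$, put
$L(y)=\{\Delta(y,y'):y'\in Y\setminus\{y\}\}$. By \eqref{ultra} and the observation, the members of
$Y$ have distinct codes, so $|L(y)|>\rho_{j-1}$ for some $y$. By induction there is
$D\subseteq L(y)$ with $|D|\leq j$ and $\partial^{j-1}D\not\subseteq Z$. Let $E$ consist of $y$
and, for each $d\in D$, one $y'\in Y$ with $\Delta(y,y')=d$. Then $D\subseteq\partial E$, and the
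claim follows.

Now, for $y\in p[C]$, let $L(y)$ be the set of $d$ such that for both $\epsilon=0$ and
$\epsilon=1$ the set
$$\{\beta\in C:p(\beta)\hbox{ agrees with }y\hbox{ below }d\hbox{ and }p(\beta)(d)=\epsilon\}$$
is large. If $|L(y)|\leq\rho_{s-1}$ for all $y$, then the code of $p(\alpha)$ is constant on a
large subset of $C$. Applying Lemma \ref{split} to that subset contradicts the observation.

So $|L(y)|>\rho_{s-1}$ for some $y$. By the claim there are $d_1,\ldots,d_s\in L(y)$, not
necessarily distinct, with $\partial^{s-1}\{d_1,\ldots,d_s\}\not\subseteq Z$. For $1\leq i\leq s$
let $C_i=\{\beta\in C:\Delta(p(\beta),y)=d_i\}$, and let $C_0$ be the set of $\beta\in C$ for which
$\Delta(p(\beta),y)$ exceeds every $d_i$. These sets are large, and
$\Delta(p(\alpha_0),p(\alpha_i))=d_i$ whenever $\alpha_0\in C_0$ and $\alpha_i\in C_i$.\end{proof}

We also need to control first differences between values coming from different indices.

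\begin{definition} A {\it frame\/} consists of large sets $C_i$, for $i$ in a finite set $I$, and
finite sets $Q_s\subseteq K_s$, for $s\leq n$, such that $Q_s$ contains the constants in $P_s$.
A {\it tuple\/} of the frame is a sequence $\va\in\prod_{i\in I}C_i$ with distinct entries.

A {\it label\/} of stage $s$ is either an element of $Q_s$, or a pair $(p,i)$ with $p\in P_s$
moving and $i\in I$. We call $i$ the {\it index\/} of $(p,i)$. The value $u(\va)$ of a label $u$
is $u$ itself if $u\in Q_s$, and is $p(\alpha_i)$ if $u=(p,i)$.

The frame is {\it tidy\/} if no label $(p,i)$ of any stage $s$ takes a value in $Q_s$, and any two
distinct labels $u,v$ of a stage $s\geq1$ satisfy one of the following.
\begin{itemize}
\item[(T1)] There is a label $w$ of stage $s-1$ with $\Delta(u(\va),v(\va))=w(\va)$ for all tuples
$\va$, and the truth of $u(\va)\lhd v(\va)$ does not depend on $\va$.
\item[(T2)] $u=(p,i)$ and $v=(p',j)$, where $i\neq j$ and $p,p'$ are combs, and for all tuples
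$\va$ we have $\Delta(u(\va),v(\va))=\min\{\delta_p(\alpha_i),\delta_{p'}(\alpha_j)\}$.
\end{itemize}\end{definition}

By (P2), distinct labels of a tidy frame take distinct values at each tuple.

\begin{lemma}\label{tidy} Any frame can be made tidy by shrinking the sets $C_i$ and enlarging
$Q_0,\ldots,Q_{n-1}$.\end{lemma}

\begin{proof} Deal with the stages $s=n,n-1,\ldots,0$ in turn. At stage $s$, first delete the
finitely many $\alpha$ for which some moving member of $P_s$ takes a value in $Q_s$. If $s\geq1$,
then take the pairs of labels one at a time. Whenever $\Delta(u(\va),v(\va))$ has been made
constant, we add its value to $Q_{s-1}$. The conditions obtained persist under further shrinking.

Case (I). Both labels lie in $Q_s$, or they have the same index. Then (T1) holds, trivially or by
(P2) and (P3).

Case (II). The labels are $w$ and $(p,i)$. Here we allow $w$ to be any element of $K_s$. Shrink
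$C_i$ so that $p(\alpha)\neq w$ on $C_i$ and the truth of $p(\alpha)\lhd w$ is constant there. If
$p$ is a bush, shrink further to make $\Delta(p(\alpha),w)$ constant. If $p$ is a comb, shrink so
that $\delta_p(\alpha)$ is always below, or always above, $\Delta(b_p,w)$. By \eqref{ultra},
$\Delta(p(\alpha),w)$ is then always $\delta_p(\alpha)$, or always $\Delta(b_p,w)$. So (T1) holds.

Case (III). The labels are $(p,i)$ and $(p',j)$, with $i\neq j$ and $p$ a bush. Apply Lemma
\ref{split} to $C_i$ to get $d$, $C'$ and $C''$. Pick $w'\in p[C']$ and $w''\in p[C'']$. For every
$\beta$, one of $\Delta(w',p'(\beta))$ and $\Delta(w'',p'(\beta))$ is at most $d$. By shrinking
$C_j$, and by symmetry, we may suppose that it is always the first. Replace $C_i$ by $C'$. Each
$p(\alpha)$ with $\alpha\in C_i$ now agrees with $w'$ up to and including $d$, and so has the same
first difference and the same lexicographic comparison with $p'(\beta)$ as $w'$ does. Case (II),
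applied to $w'$ and $(p',j)$, gives (T1).

Case (IV). The labels are $(p,i)$ and $(p',j)$, with $i\neq j$ and both $p$ and $p'$ combs. Let
$e=\Delta(b_p,b_{p'})$, which is $\infty$ or a constant in $P_{s-1}$. By (P2), the three quantities
$e$, $\delta_p(\alpha_i)$ and $\delta_{p'}(\alpha_j)$ are distinct, and whether $e$ is the least of
them does not depend on $\va$. By \eqref{ultra}, the least of them is
$\Delta(p(\alpha_i),p'(\alpha_j))$. If $e$ is least, then $p(\alpha_i)$ and $p'(\alpha_j)$ compare
lexicographically as $b_p$ and $b_{p'}$ do, and (T1) holds. Otherwise (T2) holds.\end{proof}

\section{Preventing uncountable $FS_k(X)$ in abelian groups}

We can now prove the stepping-up theorem for unions. The plan is to reserve some of the $k$ indices
as `helpers', and always to make these the largest. The remaining indices can then be put in any
order without changing what happens at stage $0$, and $\psi$ will detect the order of two of them.

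\begin{theorem}\label{unions} Let $k\geq n+1$, let $R\subseteq K_n$ be finite, and let
$\langle V_\alpha\rangle_{\alpha<\lambda}$ be pairwise disjoint finite nonempty subsets of
$K_n\setminus R$. Then $\psi$ is not constant on the sets
$R\cup V_{\alpha_0}\cup\cdots\cup V_{\alpha_{k-1}}$, where $\alpha_0,\ldots,\alpha_{k-1}$ are
distinct.\end{theorem}

\begin{proof} Thin as in Lemma \ref{positions}. Let $r$ be least such that $P_r$ has a moving
member. Then $1\leq r\leq n$, and by (P3) and (P4) every moving member of $P_r$ is a bush. Call
the indices $0,\ldots,r$ {\it active}, and call $r+1,\ldots,k-1$ {\it helpers}. There are at least
$n-r$ helpers.

We build two tidy frames. The first has index set $\{0,r+1,\ldots,k-1\}$, and exists by Lemma
\ref{tidy}. Write its large sets as $C,C_{r+1},\ldots,C_{k-1}$ and its finite sets as
$O_0,\ldots,O_n$. Let $Z$ be given by Lemma \ref{leaders} for $O_0$. Apply Lemma \ref{escape} to a
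bush in $P_r$, to $C$ and to $Z$, obtaining $C_0,\ldots,C_r\subseteq C$.

Now apply Lemma \ref{tidy} to the frame consisting of $C_0,\ldots,C_{k-1}$ and $O_0,\ldots,O_n$.
This gives the second frame. We keep the names $C_i$ for its large sets, and write its finite sets
as $Q_s\supseteq O_s$. From now on, tuples and labels are those of the second frame. Call the
elements of $Q_s\setminus O_s$ {\it new}. There are no new elements at stage $n$. We have:

\medskip\noindent
$(*)$ {\it If $\Delta(u(\va),v(\va))$ is new, then either one of the labels $u,v$ is a new
element, or they have two different active indices.}
\medskip

\noindent Indeed, otherwise $u(\va)$ and $v(\va)$ are also values of labels of the first frame, at
a tuple made up of entries of $\va$. Their first difference then lies in the appropriate $O_s$, or
is the value of a moving member of $P_s$ at an entry of $\va$. In neither case is it new.

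Call a tuple $\va$ {\it admissible\/} if $\alpha_{r+1}<\cdots<\alpha_{k-1}$ and these entries are
all greater than $\alpha_0,\ldots,\alpha_r$. Large sets are unbounded, so there are admissible
tuples whose active entries are arbitrarily large and come in any prescribed order. Let
$F(\va)=R\cup V_{\alpha_0}\cup\cdots\cup V_{\alpha_{k-1}}$, and define $F_s(\va)$ from it as in
Definition \ref{colouring}.

\medskip\noindent
{\it Step 1. If $p\in P_s$ is moving and at least $n-s$ entries of $\va$ exceed $\alpha_i$, then
$p(\alpha_i)\in F_s(\va)$.}

For $s=n$ this is (P1). For $s<n$ we use downward induction, writing $p=\Delta(p_1,p_2)$ with
$p_1,p_2\in P_{s+1}$ and $p_1$ moving. If $p_2$ is also moving, then $p_1(\alpha_i)$ and
$p_2(\alpha_i)$ lie in $F_{s+1}(\va)$, and we are done. If $p_2$ is constant, let $\alpha_j$ be the
least entry above $\alpha_i$. At least $n-s-1$ entries exceed $\alpha_j$, so $p_1(\alpha_i)$ and
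$p_1(\alpha_j)$ both lie in $F_{s+1}(\va)$. Since $p(\alpha_i)\prec p(\alpha_j)$, \eqref{ultra}
gives $\Delta(p_1(\alpha_i),p_1(\alpha_j))=p(\alpha_i)$.

\medskip\noindent
{\it Step 2. For each $s$ there is a set $\Lambda_s$ of labels, containing every label of stage $s$
with an active index, such that $F_s(\va)=\{u(\va):u\in\Lambda_s\}$ for all admissible $\va$.}

Moving functions occur only at stages $s\geq r$, and there are at least $n-r$ helpers. So by Step
1, every label of stage $s$ with an active index takes its value in $F_s(\va)$ when $\va$ is
admissible.

Let $\Lambda_n$ consist of $R$ and all labels $(p,i)$ of stage $n$. Given $\Lambda_s$, consider
distinct $u,v\in\Lambda_s$. If they satisfy (T1), their first difference is given by a single
label. The same is true on admissible tuples if they satisfy (T2) and one index is a helper, by
(P2), since the order of the two entries is then fixed. Let $\Lambda_{s-1}$ consist of the labels
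so obtained, together with all labels of stage $s-1$ with an active index. The only remaining case
is (T2) with two active indices, and there the first difference is always the value of a label with
an active index. So $\Lambda_{s-1}$ is as required.

\medskip\noindent
{\it Step 3. Choosing the comparison.}

All labels of stage $0$ lie in $Q_0$, so $F_0(\va)$ is the same set $E$ for every admissible
$\va$. By Step 2 and the choice of $C_0,\ldots,C_r$, we have $E\not\subseteq Z$. Hence by Lemma
\ref{leaders} there is $t\leq m$ such that $\ell_t(E)$ is new.

Choose a word $\sigma$, as long as possible, such that $z_{F(\va)}(t,\sigma)$ is one and the same
new element $d$ for all admissible $\va$. The empty word qualifies and no word of length $n$ does.
So $\sigma$ has length $s-1$ for some $s$ with $1\leq s\leq n$, and $d\in Q_{s-1}$.

Suppose that $u,v\in\Lambda_s$ have $\Delta(u(\va),v(\va))=d$ for one tuple. By tidiness this holds
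for all tuples, and by $(*)$ the labels $u$ and $v$ do not share an index. We can therefore vary
either label while holding the other fixed. It follows that the restrictions of $u(\va)$ and
$v(\va)$ to $\{e:e\preceq d\}$ do not depend on $\va$.

Among the labels which occur in such pairs, keep those whose restriction to $\{e:e\prec d\}$ is
lexicographically least. Divide them into two nonempty sets $S_0$ and $S_1$, according to their
value at $d$. These sets do not depend on $\va$. By Definition \ref{colouring}, for each admissible
$\va$,
$$z_{F(\va)}(t,\sigma\epsilon)\hbox{ is the $\lhd$-least member of }\{u(\va):u\in S_\epsilon\}.$$

Fix an admissible tuple for the moment, and let $u_0\in S_0$ and $u_1\in S_1$ be the labels which
give these least members. If $u_\epsilon$ were a new element, then by (T1) it would give the least
member for every admissible tuple, contrary to the maximality of $\sigma$. So by $(*)$ we have
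$u_0=(p,i)$ and $u_1=(p',j)$, where $i$ and $j$ are different active indices.

We claim that $S_0\cup S_1$ contains no label $(q,h)$ with $q$ a comb. Suppose that $S_\epsilon$
does. The functions $q(\alpha)$, for $\alpha\in C_h$, all agree up to and including $d$, while
$\Delta(q(\alpha),b_q)$ takes infinitely many values. So $b_q$ also agrees with them up to and
including $d$. Then $\Delta(b_q,u_{1-\epsilon}(\va))=d$. This contradicts $(*)$, as $b_q\in O_s$.

Consequently $p$ and $p'$ are bushes, and any two distinct labels in $S_\epsilon$ satisfy (T1).
Thus the same labels $u_0$ and $u_1$ give the least members for all admissible tuples. That is,
\begin{equation}\label{twins}
z_{F(\va)}(t,\sigma0)=p(\alpha_i)\quad\hbox{and}\quad z_{F(\va)}(t,\sigma1)=p'(\alpha_j)
\quad\hbox{for all admissible }\va.
\end{equation}

\medskip\noindent
{\it Step 4. We have $p=p'$.}

Suppose not, and let $g=\Delta(p,p')\in P_{s-1}$. We first show that $g(\alpha)\succ d$ for all
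sufficiently large $\alpha$.

If $g$ is constant, then $g\in O_{s-1}$ and so $g\neq d$. By (P2), the values $p(\alpha)(g)$ and
$p'(\alpha)(g)$ do not depend on $\alpha$, and they differ from each other. Since $p(\alpha_i)$ and
$p'(\alpha_j)$ agree below $d$, we must have $g\succ d$.

If $g$ is moving, it is enough to rule out that $g(\alpha)\prec d$ for all $\alpha\in C_i$.
Suppose that this holds, and fix $w\in p[C_i]$. For all $\alpha\in C_i$ the function $p(\alpha)$
agrees with $w$ below $d$, so $\Delta(p'(\alpha),w)=g(\alpha)$ by \eqref{ultra}. This takes
$\lambda$ values, which is impossible as $p'$ is a bush.

So we can choose an admissible $\va$ with $g(\alpha_i)\succ d$ and $g(\alpha_j)\succ d$. The labels
$(p',i)$ and $(p,j)$ belong to $\Lambda_s$ by Step 2, and so they belong to $S_0$ and $S_1$
respectively. The minimality of $u_0$ and $u_1$ now gives $p(\alpha_i)\lhd p'(\alpha_i)$ and
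$p'(\alpha_j)\lhd p(\alpha_j)$, contradicting (P2).

\medskip
Finally, $p$ is strictly increasing. So \eqref{twins} shows that, for admissible $\va$, we have
$(t,\sigma)\in\psi(F(\va))$ if and only if $\alpha_i<\alpha_j$. Both orders of $\alpha_i$ and
$\alpha_j$ occur among admissible tuples, and hence $\psi$ is not constant.\end{proof}

The passage from unions to sums is standard; compare \cite[Section 2]{FBR}.

\begin{theorem}\label{main} Let $\nu$ be a strong limit cardinal, let $m\geq0$ and $n\geq1$ be
integers, and let $\mu=\nu^{+m}$. Every abelian group $G$ with $|G|\leq\exp_n(\mu)$ has a colouring
with at most $2^{(m+1)(2^n-1)}$ colours such that, for all $k\geq n+1$, no $X\subseteq G$ of size
$\mu^+$ has $FS_k(X)$ monochromatic.\end{theorem}

\begin{proof} Every abelian group embeds in a divisible group, and every divisible group is a
direct sum of copies of $\beq$ and of Pr\"ufer groups \cite[Theorems 24.1 and 23.1]{Fu}. After
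discarding unused summands we may therefore assume that $G\subseteq\bigoplus_{a\in K_n}G_a$, with
each $G_a$ countable. Give $x\in G$ the colour $\psi(\supp x)$, where
$\supp x=\{a\in K_n:x(a)\neq0\}$.

Let $X\subseteq G$ have size $\lambda=\mu^+$. Only countably many elements have any given support.
By the $\Delta$-system lemma and the pigeonhole principle, there are $x_\alpha\in X$, for
$\alpha<\lambda$, and a finite set $R'$ with the following properties: the $x_\alpha$ all have the
same restriction to $R'$, and the sets $V_\alpha=\supp x_\alpha\setminus R'$ are nonempty and
pairwise disjoint. Let $R=\{a\in R':k\cdot x_0(a)\neq0\}$. For distinct
$\alpha_0,\ldots,\alpha_{k-1}$ we have
$$\supp(x_{\alpha_0}+\cdots+x_{\alpha_{k-1}})=R\cup V_{\alpha_0}\cup\cdots\cup V_{\alpha_{k-1}}.$$
By Theorem \ref{unions}, these sums do not all have the same colour.\end{proof}

Combining this, for $n=k-1$, with Theorem \ref{positive} gives the exact threshold.

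\begin{corollary}\label{exact} Let $\mu=\nu^{+m}$, where $\nu$ is a strong limit cardinal and
$m<\omega$. Let $k\geq2$ and let $G$ be an abelian group. The following are equivalent.
\begin{itemize}
\item[(a)] $|G|>\exp_{k-1}(\mu)$.
\item[(b)] For every colouring of $G$ with at most $\mu$ colours there is $X\subseteq G$ of size
$\mu^+$ with $FS_k(X)$ monochromatic.
\item[(c)] For every finite colouring of $G$ there is $X\subseteq G$ of size $\mu^+$ with
$FS_k(X)$ monochromatic.
\end{itemize}\end{corollary}

Theorem \ref{intro} is the case $\mu=\aleph_0$. The corollary also applies to
$\mu=\aleph_1,\aleph_2,\ldots$, whatever the size of the continuum. It holds for commutative
cancellative semigroups as well, since an infinite one embeds in an abelian group of the same size.
Under GCH every limit cardinal is a strong limit, so every infinite $\mu$ has the required form.

\begin{corollary} Assume GCH. Let $\mu$ be an infinite cardinal, let $k\geq2$, and let $G$ be an
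abelian group. Every finite colouring of $G$ admits a set $X$ of size $\mu^+$ with $FS_k(X)$
monochromatic if and only if $|G|\geq\mu^{+k}$.\end{corollary}

For uncountable $X$, our colouring uses two colours when $k=2$ and eight when $k=3$. We have not
been able to keep the number bounded as $k$ grows, nor to remove the hypothesis on $\mu$ in ZFC.

\begin{question} Let $k\geq3$. Does every abelian group of size $\beth_{k-1}$ have a $2$-colouring
with no uncountable $X$ for which $FS_k(X)$ is monochromatic?\end{question}

\begin{question} Is Corollary \ref{exact} provable in ZFC for every infinite cardinal
$\mu$?\end{question}

\end{document}
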